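\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Elastic Interfaces in $d\le 3$ are Not Pinned at the Critical Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the quenched Edwards--Wilkinson model on $\Z^d$, $d\le 3$, we show that an interface driven by exactly the critical force is almost surely not pinned. The result covers Gaussian media of finite range and Poisson obstacles of random size. The proof also gives the lower bound $(4-d)/3$ of Narayan and Fisher on the roughness exponent at the threshold, for random field disorder and for the obstacles.
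\end{abstract}

\section{Introduction}

We consider an elastic interface that is pushed through a random medium by a constant force, and ask whether it comes to rest at the depinning threshold. The standard model for this is the \emph{quenched Edwards--Wilkinson equation}; see \cite{W} for a survey. Above each $x\in\Z^d$ the interface has a height $u(x,t)\in\R$. It is pulled by its neighbors, by a driving force $F$, and by a random force $f_x(u(x,t))$:
\begin{equation}\label{eq:qew}
\partial_t u(x,t)=\big(\Delta u(x,t)+f_x(u(x,t))+F\big)_+,\qquad u(\cdot,0)=0 .
\end{equation}
Here $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$, and the positive part means that sites do not move backwards. The solution is defined as the increasing limit of the solutions in finite boxes with zero boundary values. The functions $f_x$ are independent copies of a random locally Lipschitz function $f:\R\to\R$, about which we always assume the following.
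\begin{enumerate}
\item[(A1)] The law of $f$ is invariant under all translations of $\R$.
\item[(A2)] The restrictions of $f$ to two sets at distance at least $1$ are independent.
\item[(A3)] $\E\exp(\theta\sup_{[0,1]}|f|)<\infty$ for some $\theta>0$.
\end{enumerate}

\begin{defn}
A real function $v$ is an \emph{$F$-barrier} on $B\subset\Z^d$ if
\[
\Delta v(x)+f_x(v(x))+F\le 0\qquad\text{for all }x\in B .
\]
The interface is \emph{pinned} at force $F$ if almost surely there is a nonnegative $F$-barrier on $\Z^d$. The \emph{critical force} $F_c$ is the supremum of such $F$.
\end{defn}

Write $m^F(x)=\lim_{t\to\infty}u(x,t)$ for the total displacement. The interface is pinned exactly when $m^F$ is finite, and $F_c$ is a real number (see Lemma \ref{lem:basic} and Appendix \ref{app:finite}). Thus the interface stops for $F<F_c$ and escapes to infinity for $F>F_c$. The definition leaves open the case $F=F_c$. In a sample of finite width and height, the threshold belongs to the pinned side by compactness. We show that in infinite volume the opposite holds below the upper critical dimension $4$.

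We need one more property of the medium, namely that a small increase of the force can be imitated by a small change in the law of $f$. Recall that the Hellinger affinity of two probability measures is $\int\sqrt{d\mu\,d\nu}$.

\begin{defn}\label{def:regular}
Let $a\ge1$. The medium is \emph{regular of index $a$} if there is $K\ge 1$ with the following property. For all $H\ge1$ and $\epsilon\in(0,1)$ there are a number $\lambda\in[1,K]$ and a random continuous function $\tilde f$, coupled with $f$, such that
\begin{equation}\label{eq:regular}
\lambda\big(\tilde f(s)+F_c\big)\ge f(\lambda s)+F_c+\epsilon\qquad\text{for all } s\in[0,H],
\end{equation}
and the laws of $\tilde f|_{[0,H]}$ and $f|_{[0,H]}$ have affinity at least $1-K\epsilon^2H^a$.
\end{defn}

In Appendix \ref{app:examples} we verify all the assumptions for two families of media.
\begin{enumerate}
\item[(G)] \emph{Gaussian forces.} The process $f$ is centered, stationary and Gaussian, with any nonzero smooth covariance $\Gamma$ supported in $[-1,1]$. It is regular for some $a$, and one can take $a=1$ in the random field case $\int\Gamma>0$.
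\item[(P)] \emph{Poisson obstacles.} Here $f(s)=-\sum_i\sigma_i\chi((s-p_i)/w_i)$, where $\chi\ge0$ is smooth and supported in $[-\frac12,\frac12]$, with $\chi(0)>0$. The triples $(p_i,\sigma_i,w_i)$ form a Poisson process of intensity $\rho(\sigma,w)\,dp\,d\sigma\,dw$, where $\sqrt\rho$ is a nonzero $C^1$ function with compact support in $(0,\infty)\times(0,1)$. This medium is regular with $a=1$.
\end{enumerate}
There is no restriction on the strength of the disorder in either family. For a regular medium we set
\[
\zeta:=\frac{4-d}{2+a}.
\]

\begin{theorem}\label{thm:main}
Let $d\le3$ and let the medium be regular. Then the interface is not pinned at $F_c$: almost surely $u(x,t)\to\infty$ for every $x$. Moreover, for each $0\le\beta<\zeta$, almost surely there is no $F_c$-barrier $v$ on $\Z^d$ with $\inf_x (1+|x|)^{-\beta}v(x)>-\infty$.
\end{theorem}

The theorem comes from estimates in finite volume. Let $B_L=\{-L,\ldots,L\}^d$, and let $m_L$ be the final position of the interface in $B_L$ at force $F_c$, with the boundary held at height zero.

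\begin{theorem}\label{thm:quant}
Let $d\le3$, let the medium be regular, and take $0<\beta<\zeta$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\PP[\max m_L\ge cL^\zeta]\ge\frac12$ for all large $L$.
\item $\liminf_{L\to\infty}\PP[m_L(0)\ge L^\beta]>0$.
\item $\liminf_{\epsilon\downarrow0}\PP\big[m^{F_c-\epsilon}(0)\ge\epsilon^{-\beta/(2-\beta)}\big]>0$.
\end{enumerate}
\end{theorem}

For $a=1$ the exponent $\zeta$ equals $1,\frac23,\frac13$ in dimensions $1,2,3$. These are the values obtained for the roughness exponent by Nattermann, Stepanow, Tang and Leschhorn \cite{NSTL} and by Narayan and Fisher \cite{NF}. The true exponents are now believed to be somewhat larger \cite{LWC}, and simulations give about $1.26$, $0.75$ and $0.36$ \cite{RHK}.

Our proof has three steps. The first is a finite-size criterion: if a box of size $L$ has a fair chance to contain an $F$-barrier of height $H$, then the infinite interface is pinned at force $F-CH/L^2$. It uses the fact that shifting each $f_x$ by its own deterministic amount preserves the law of the medium, known in physics as statistical tilt symmetry. This lets us bend local barriers into paraboloids. We then join them along a Lipschitz percolation surface, as Dirr, Dondl and Scheutzow \cite{DDS} did with barriers around single obstacles.

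In the second step we apply the criterion at $F_c$. A window of width $L$ and height $H$ cannot tell $F_c$ from $F_c+\epsilon$ when $\epsilon^2L^dH^a$ is small. If $H$ were much smaller than $L^\zeta$, the criterion would therefore give pinning above $F_c$. This is a rigorous form of the argument in \cite{NF}, which follows the finite-size scaling bound of Chayes, Chayes, Fisher and Spencer \cite{CCFS}.

These two steps only show that the highest point of the interface is high. That is compatible with pinning, since $m^{F_c}$ could be finite with a heavy tail. The third step rules this out. At suitable scales we prove an approximate sub-mean value inequality for $m_L$, which compares its local maxima at one resolution with its local maxima at a finer one. The errors are summable down to the lattice spacing. One high point then forces a positive fraction of all sites to be high.

Earlier rigorous work on this model, mostly for its continuum and fully discrete versions, concerns forces away from the threshold. Pinning at small forces was proved in \cite{DDS}, using \cite{DDGHS}. Absence of pinning and ballistic motion at large forces were studied in \cite{CDL,DS12,DS17}, and Bodineau and Teixeira \cite{BT} gave a finite-size criterion for ballistic motion. See \cite{FI} for a recent account. Least supersolutions above an obstacle are also the basic tool in the homogenization theory of \cite{CSW}. The closest results at criticality that we know are for particle systems. The divisible sandpile \cite{LMPU} and activated random walk with infinite sleep rate \cite{CRS} do not stabilize at the critical density when started from a nonconstant IID state. In both, the critical value is explicit and the proof uses conservation of mass, while here $F_c$ is unknown.

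Our argument does not decide the case $d\ge4$, where the second step gives no growth. It also relies on exact tilt symmetry, so it does not cover integer heights or isotropic obstacles in the continuum.

\section{Barriers and a finite-size criterion}\label{sec:barriers}

Throughout the rest of the paper $d\le3$. For finite $B\subset\Z^d$ let $\partial B$ be its outer vertex boundary and $\overline B=B\cup\partial B$. A barrier on $B$ is a function on $\overline B$. We write $|\cdot|$ for the Euclidean norm. Constants $c,C$ may change from line to line, and depend only on $d$ and the law of $f$ unless we say otherwise. This section uses only (A1)--(A3).

\subsection{Least barriers}

We will repeatedly use the following observation. If $v$ satisfies the barrier inequality at $x$, and $w(x)=v(x)$, and $w\le v$ at the neighbors of $x$, then $w$ satisfies the inequality at $x$ as well. In particular the minimum of two barriers is a barrier.

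\begin{lemma}\label{lem:basic}
Fix $F$. Almost surely the following hold.
\begin{enumerate}[(i)]
\item Each finite $B$ has a least nonnegative $F$-barrier $m_B^F$. It vanishes on $\partial B$, and we extend it by zero to $\Z^d$. It is the limit as $t\to\infty$ of the solution of \eqref{eq:qew} in $B$ with zero boundary values.
\item If $v$ is a nonnegative $F$-barrier on a finite set $Q$, and $v\ge m_B^F$ on $\partial Q$, then $v\ge m_B^F$ on $Q$.
\item As $B\uparrow\Z^d$ we have $m_B^F\uparrow m^F$. If the interface is pinned at $F$, then $m^F$ is finite everywhere. Otherwise $m^F\equiv\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1), (A3) and Borel--Cantelli, $f_x(s)=o(s)$ as $s\to\infty$. Hence $t(R^2-|x|^2)$ is a nonnegative barrier on $B$ if $R$ is large and then $t$ is large. The infimum of all nonnegative barriers is the limit of a decreasing sequence of them, so it is a barrier by continuity. It vanishes on $\partial B$, since lowering boundary values preserves the barrier inequality.

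In $B$, equation \eqref{eq:qew} is a locally Lipschitz system of ODEs whose right side at $x$ is nondecreasing in the other coordinates, so it preserves order. Its equilibria are the barriers. The solution started from zero is nondecreasing and bounded by $m_B^F$. It therefore converges to a nonnegative barrier, which must be $m_B^F$. This proves (i).

For (ii), let $w=\min\{v,m_B^F\}$ on $Q$ and $w=m_B^F$ elsewhere. Then $w\le m_B^F$ everywhere and $w\le v$ on $\overline Q$. By the observation above, $w$ is a nonnegative barrier on $B$, and so $w\ge m_B^F$.

For (iii), a barrier on a set is a barrier on its subsets, so $m_B^F$ increases with $B$. The limit is $m^F$ by an exchange of monotone limits. It lies below every nonnegative barrier on $\Z^d$, and it is itself a barrier if it is finite. If $m^F(y)<\infty$, the barrier inequality at $y$ bounds $m_B^F(x)$ uniformly in $B$ for each $x\sim y$. Thus $m^F$ is finite everywhere or nowhere. By ergodicity under translations of $\Z^d$, one of these alternatives has probability one.
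\end{proof}

In this notation $m_L=m_{B_L}^{F_c}$. Note that $\max m_B^F\le H$ if and only if there is an $F$-barrier on $B$ with values in $[0,H]$. This event depends only on the restrictions $f_x|_{[0,H]}$, $x\in B$.

\subsection{Barriers along a given profile}

For a deterministic function $\varphi$, let $f_x^\varphi(s):=f_x(s+\varphi(x))$. By (A1) and the independence of the columns, $f^\varphi$ has the same law as the original medium. If $\Delta\varphi\le\delta$ on $B$, then
\begin{equation}\label{eq:tilt}
w\text{ is an $F$-barrier on $B$ for }f^\varphi
\quad\Longrightarrow\quad
\varphi+w\text{ is an $(F-\delta)$-barrier on $B$ for }f .
\end{equation}
Applying this at several heights gives barriers with high probability.

\begin{lemma}\label{lem:tries}
Let $H\ge1$, and suppose that $\PP[\max m_{B_L}^F\le H]\ge p$. Let $Q$ be a translate of $B_L$, and let $\varphi:\overline Q\to\R$ be deterministic with $\Delta\varphi\le\delta$ on $Q$. Then for each integer $k\ge1$, with probability at least $1-(1-p)^k$ there is an $(F-\delta)$-barrier $v$ on $Q$ such that
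\[
\varphi\le v\le\varphi+2kH\quad\text{on }\overline Q .
\]
\end{lemma}

\begin{proof}
For $0\le i<k$ put $\varphi_i=\varphi+i(H+1)$. Let $E_i$ be the event that $f^{\varphi_i}$ has an $F$-barrier on $Q$ with values in $[0,H]$. Then $\PP[E_i]\ge p$. The event $E_i$ depends on $f_x$ only through the interval $[\varphi_i(x),\varphi_i(x)+H]$, and for different $i$ these intervals are at distance at least $1$. So the $E_i$ are independent by (A2). If any of them occurs, \eqref{eq:tilt} gives the required barrier.
\end{proof}

\subsection{Joining local barriers}

\begin{prop}\label{prop:criterion}
There is $C_0=C_0(d)$ such that the following holds for all $F\in\R$, $L\ge1$ and $H\ge1$. If $\PP[\max m_{B_L}^F\le H]\ge\frac14$, then the interface is pinned at force $F-C_0H/L^2$.
\end{prop}

The proof uses the following known fact.

\begin{lemma}[\cite{DDGHS,LSS}]\label{lem:lip}
For each $b$ there is $p_0=p_0(b,d)<1$ with the following property. Consider a site percolation on $\Z^d\times\Z$ in which each site is open with probability at least $p_0$, and the states of any two sets at $\ell^\infty$ distance at least $b$ are independent. Then almost surely there is $n:\Z^d\to\Z_{\ge0}$ such that every $(z,n(z))$ is open and $|n(z)-n(z')|\le\|z-z'\|_1$ for all $z,z'$.
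\end{lemma}

For independent percolation this is the main theorem of \cite{DDGHS}. The dependent case follows from it by the domination theorem of \cite{LSS}.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Choose $k$ with $1-(3/4)^k\ge p_0(86,d)$. Let $D=2kH$ and $\delta=168D/L^2$. For $(z,n)\in\Z^d\times\Z$ define
\[
Q_z=Lz+B_L,\qquad \varphi_{z,n}(x)=nD+28D\,\frac{|x-Lz|^2}{L^2}.
\]
Then $\Delta\varphi_{z,n}=56dD/L^2\le\delta$. Call $(z,n)$ open if there is an $(F-\delta)$-barrier on $Q_z$ that lies between $\varphi_{z,n}$ and $\varphi_{z,n}+D$ on $\overline{Q_z}$. By Lemma \ref{lem:tries} this has probability at least $p_0(86,d)$.

The state of $(z,n)$ depends only on the values $f_x(s)$ with $x\in Q_z$ and $nD\le s\le(n+85)D$. If two sites are at distance at least $86$, then either their boxes are disjoint or their height intervals are at distance at least $D\ge1$. So Lemma \ref{lem:lip} applies by (A2). Take the function $n(\cdot)$ that it provides, let $v_z$ be a barrier witnessing that $(z,n(z))$ is open, and set
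\[
v(x)=\min\{v_z(x): z\text{ such that }x\in Q_z\}\ge0 .
\]

We claim that $v\le v_z$ on $\overline{Q_z}$ for every $z$. This is clear on $Q_z$. For $y\in\partial Q_z$ choose $z'$ with $\|y-Lz'\|_\infty\le L/2$. Then $\|z-z'\|_\infty\le2$, so $n(z')\le n(z)+6$. Also $|y-Lz'|^2\le\frac34L^2$ and $|y-Lz|^2\ge L^2$. Therefore
\[
v(y)\le v_{z'}(y)\le(n(z)+6)D+21D+D=n(z)D+28D\le v_z(y),
\]
which proves the claim. Now for any $x$ there is $z$ with $x\in Q_z$ and $v(x)=v_z(x)$, and by the claim $v\le v_z$ at the neighbors of $x$. Thus $v$ is an $(F-\delta)$-barrier on $\Z^d$, and we can take $C_0=336k$.
\end{proof}

\section{Growth of the displacement at the critical force}\label{sec:growth}

In this section we prove Theorems \ref{thm:main} and \ref{thm:quant}. We measure the height of the critical interface by
\[
H(L):=\min\big\{H\ge1:\ \PP[\max m_L\le H]\ge\tfrac12\big\}.
\]
If $H(L)>1$, then by minimality
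\begin{equation}\label{eq:median}
\PP[\max m_L\ge H(L)]\ge\tfrac12 .
\end{equation}

\begin{prop}\label{prop:max}
If the medium is regular, then $H(L)\ge cL^\zeta$ for all $L\ge1$.
\end{prop}

\begin{defn}
For $\gamma>0$, an integer $L$ is a \emph{$\gamma$-record scale} if $H(r)\le(r/L)^\gamma H(L)$ for all integers $1\le r\le L$.
\end{defn}

\begin{prop}\label{prop:typical}
For each $\gamma>0$ there are $c_\gamma>0$ and $L_\gamma$ such that every $\gamma$-record scale $L\ge L_\gamma$ satisfies
\[
\PP\big[m_{2L}(0)\ge H(L)/4\big]\ge c_\gamma .
\]
\end{prop}

We begin by deducing the two theorems from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Part (a) follows from Proposition \ref{prop:max} and \eqref{eq:median}.

For (b), let $\gamma=(\zeta-\beta)/2$. Given a large $N$, let $L$ maximize $H(r)/r^\gamma$ over integers $1\le r\le N/2$. Then $L$ is a $\gamma$-record scale, and
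\[
H(L)\ge\frac{H(L)}{L^\gamma}\ge\frac{H(\lfloor N/2\rfloor)}{\lfloor N/2\rfloor^\gamma}\ge cN^{\zeta-\gamma}\ge4N^\beta .
\]
In particular $L\to\infty$ as $N\to\infty$. Since $m_N\ge m_{2L}$, Proposition \ref{prop:typical} gives $\PP[m_N(0)\ge N^\beta]\ge c_\gamma$.

For (c), take $\beta<\beta'<\zeta$ and $L=\lfloor(4\epsilon)^{-1/(2-\beta')}\rfloor$. The function $\varphi(x)=\frac{\epsilon}{2d}\big(d(L+1)^2-|x|^2\big)$ is nonnegative on $\overline{B_L}$. It satisfies $\Delta\varphi=-\epsilon$ and $\varphi(0)\le2\epsilon L^2\le L^{\beta'}/2$. By \eqref{eq:tilt}, $m_L$ is at most $\varphi$ plus the least nonnegative $(F_c-\epsilon)$-barrier on $B_L$ for $f^\varphi$. Hence
\[
\PP\big[m^{F_c-\epsilon}(0)\ge L^{\beta'}/2\big]\ge\PP\big[m_L(0)\ge L^{\beta'}\big].
\]
For small $\epsilon$ we have $L^{\beta'}/2\ge\epsilon^{-\beta/(2-\beta)}$, so (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
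By Lemma \ref{lem:basic}(iii), the first assertion follows from the second with $\beta=0$. Fix $0\le\beta<\beta'<\zeta$, and let $q=\liminf_L\PP[m_L(0)\ge L^{\beta'}]>0$.

The existence of a barrier as in the statement is a translation invariant event, so it has probability $0$ or $1$. Suppose the probability is $1$. Then for some constant $A$, with probability at least $1-q/2$ there is an $F_c$-barrier $v$ with $v(0)\le A$ and $v(x)\ge-A(1+|x|)^\beta$ for all $x$. Put $T=A(5L)^\beta$. On this event $v+T$ is a nonnegative barrier on $B_L$ for the medium $f_x(\cdot-T)$, which has the same law as the original one. So $\PP[m_L(0)\le A+T]\ge1-q/2$ for every $L$. Since $A+T<L^{\beta'}$ for large $L$, this contradicts the definition of $q$.
\end{proof}

\subsection{The highest point}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Write $H=H(L)$ and $\epsilon=2C_0KH/L^2$, with $K$ from Definition \ref{def:regular}. If $\epsilon\ge1$, then $H\ge cL^2$ and we are done. Otherwise take $\lambda$ and $\tilde f$ from that definition, and let $(f_x,\tilde f_x)$, $x\in B_L$, be independent copies of $(f,\tilde f)$.

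Let $E$ be the set of media that have an $F_c$-barrier on $B_L$ with values in $[0,H]$. Then $\PP[(f_x)\in E]\ge\frac12$. If $v$ is such a barrier for $(\tilde f_x)$, then by \eqref{eq:regular}
\[
\Delta(\lambda v)(x)+f_x(\lambda v(x))+F_c+\epsilon\le\lambda\big(\Delta v(x)+\tilde f_x(v(x))+F_c\big)\le0 .
\]
So $(\tilde f_x)\in E$ implies $\max m_{B_L}^{F_c+\epsilon}\le KH$. If this had probability at least $\frac14$, Proposition \ref{prop:criterion} would give pinning at force $F_c+\epsilon/2$, which is impossible. Hence $\PP[(\tilde f_x)\in E]<\frac14$.

The two media, restricted to $B_L\times[0,H]$, are therefore at total variation distance at least $\frac14$. Affinity is multiplicative for product measures, and two laws with affinity $\alpha$ are at distance at most $\sqrt{2(1-\alpha)}$. This gives
\[
\frac1{16}\le2|B_L|\,K\epsilon^2H^a\le CL^{d-4}H^{2+a},
\]
which is the claimed bound.
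\end{proof}

\subsection{From the highest point to a typical point}

It remains to prove Proposition \ref{prop:typical}. Fix $\gamma>0$ and a $\gamma$-record scale $L\ge2^5$, and write $M=H(L)$. Note that $M\ge L^\gamma H(1)>1$. Let $n$ be the integer with $2^n\le L<2^{n+1}$, and set
\[
r_j=2^{n-j}\quad(j\le n),\qquad r_{n+1}=0,\qquad U_j(x)=\max_{\|y-x\|_\infty\le r_j}m_L(y).
\]
Thus $U_j$ records the interface at resolution $r_j$, and $U_{n+1}=m_L$. For $5\le j\le n$ put $R_j=j^2r_j\le L$. Let $h_j$ be the law of the point where simple random walk started at $0$ first hits $\partial B_{R_j}$.

\begin{lemma}\label{lem:submean}
There is $C_1=C_1(d)$ such that for each $5\le j\le n$ the following holds with probability at least $1-2^{-j}$. If $\max m_L\le6M$, then for all $x\in\Z^d$,
\begin{equation}\label{eq:submean}
U_j(x)\le\sum_y h_j(y)\,U_{j+1}(x+y)+e_jM,\qquad\text{where } e_j:=C_1\big(j^{-2}+j^7(j^22^{-j})^\gamma\big).
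\end{equation}
\end{lemma}

\begin{proof}
We compare $m_L$ with harmonic functions in boxes of radius $R_j$. The boundary values of $m_L$ depend on the medium, so we first prepare barriers for a deterministic family of boundary data. The size of this family will depend on $j$ but not on $L$.

Let $s=\max\{1,r_j/4\}$, so that $2(s-1)\le r_{j+1}$. Partition $\Z^d$ into the \emph{tiles} $z+\{0,\ldots,s-1\}^d$, $z\in s\Z^d$, and write $\hat x$ for the corner $z$ of the tile containing $x$. Consider the pairs $(Q,b)$ such that
\begin{itemize}
\item $Q=\hat x+B_{R_j}$ for some $x\in B_{2L}$;
\item $b:\partial Q\to[0,6M]$ is constant on the intersection of $\partial Q$ with each tile, and its values are multiples of $M/j^2$.
\end{itemize}
Since $L/s\le2^{j+3}$, there are at most $C2^{dj}$ choices of $Q$. Since $R_j/s\le4j^2$, at most $Cj^{2d}$ tiles meet $\partial Q$, and on each of them $b$ has $6j^2+1$ possible values. So the number of pairs is at most $\exp(Cj^7)$.

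For each pair let $\varphi_{Q,b}$ be the harmonic extension of $b$ to $Q$. Apply Lemma \ref{lem:tries} to it with $F=F_c$, $\delta=0$, $p=\frac12$, height $H(R_j)$ and $k=\lceil C'j^7\rceil$. If $C'$ is large enough, a union bound shows that with probability at least $1-2^{-j}$, every pair has an $F_c$-barrier $v_{Q,b}$ on $Q$ with
\begin{equation}\label{eq:family}
\varphi_{Q,b}\le v_{Q,b}\le\varphi_{Q,b}+2kH(R_j)\quad\text{on }\overline Q .
\end{equation}
Assume that this holds and that $\max m_L\le6M$.

If $x\notin B_{2L}$, then $U_j(x)=0$ and there is nothing to prove. For $x\in B_{2L}$ take $Q=\hat x+B_{R_j}$. On each tile let $b$ be the maximum of $m_L$ over that tile, rounded up to a multiple of $M/j^2$. Then $(Q,b)$ is one of our pairs. The barrier $v_{Q,b}$ is nonnegative, and $v_{Q,b}\ge b\ge m_L$ on $\partial Q$. By Lemma \ref{lem:basic}(ii), \eqref{eq:family} and the record property,
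\begin{equation}\label{eq:step1}
m_L\le\varphi_{Q,b}+2kH(R_j)\le\varphi_{Q,b}+Cj^7(j^22^{-j})^\gamma M\quad\text{on }Q .
\end{equation}

If $\|y-x\|_\infty\le r_j$, then $\|y-\hat x\|_\infty\le2r_j\le R_j/2$. The function $\varphi_{Q,b}$ is harmonic in $Q$ with values in $[0,6M]$, so the interior gradient estimate \cite[Section 6.3]{LL} gives
\begin{equation}\label{eq:step2}
\varphi_{Q,b}(y)\le\varphi_{Q,b}(\hat x)+CM\,\frac{r_j}{R_j}=\varphi_{Q,b}(\hat x)+CMj^{-2}.
\end{equation}

Finally, for $y\in\partial B_{R_j}$, every point in the tile of $\hat x+y$ is within $\ell^\infty$ distance $2(s-1)\le r_{j+1}$ of $x+y$. Hence
\begin{equation}\label{eq:step3}
\varphi_{Q,b}(\hat x)=\sum_yh_j(y)\,b(\hat x+y)\le\sum_yh_j(y)\,U_{j+1}(x+y)+Mj^{-2}.
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} gives \eqref{eq:submean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
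Choose $J=J(\gamma,d)\ge5$ with $\sum_{j\ge J}e_j\le\frac14$, and let $L_\gamma=2^J$, so that $n\ge J$. Lemma \ref{lem:tries} with $\varphi=0$ and $k=3$ gives $\PP[\max m_L>6M]\le\frac18$. Also $\sum_{j\ge J}2^{-j}\le\frac18$. By \eqref{eq:median} and Lemma \ref{lem:submean}, with probability at least $\frac14$ we have both
\[
M\le\max m_L\le6M\qquad\text{and}\qquad\eqref{eq:submean}\text{ for all }J\le j\le n .
\]
We work on this event.

Set $t_J=M/2$ and $t_{j+1}=t_j-e_jM$, so that every $t_j$ is at least $M/4$. By \eqref{eq:submean} and Jensen's inequality,
\[
(U_j(x)-t_j)_+\le\sum_yh_j(y)\,\big(U_{j+1}(x+y)-t_{j+1}\big)_+ .
\]
Summing over $x\in\Z^d$, we see that $\sum_x(U_j(x)-t_j)_+$ is nondecreasing in $j$ for $J\le j\le n+1$. We have $U_J\ge M$ on the box of radius $r_J$ around a maximum point of $m_L$. Therefore
\[
r_J^d\,\frac M2\le\sum_x(U_J(x)-t_J)_+\le\sum_x(m_L(x)-t_{n+1})_+\le6M\,\big|\{x:m_L(x)\ge M/4\}\big| .
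\]
As $r_J\ge2^{-J-1}L$, taking expectations yields
\[
\sum_{x\in B_L}\PP[m_L(x)\ge M/4]\ge\frac{(2^{-J-1}L)^d}{48}.
\]
For $x\in B_L$ we have $B_L\subset x+B_{2L}$. By monotonicity in the domain and translation invariance, each term of the sum is at most $\PP[m_{2L}(0)\ge M/4]$. Dividing by $|B_L|$ completes the proof.
\end{proof}

\appendix

\section{Finiteness of the critical force}\label{app:finite}

The upper bound below is a counting argument of the kind used in \cite{CDL,DS17}. We include it because our assumptions differ from theirs.

\begin{lemma}
Under (A1)--(A3) we have $-\infty<F_c<\infty$.
\end{lemma}

\begin{proof}
If $F$ is sufficiently negative, the zero function is a barrier on $B_1$ with probability at least $\frac14$. So $F_c>-\infty$ by Proposition \ref{prop:criterion}.

Now take $F\ge0$, and write $B=B_L$ and $m=m_B^F$. Let $n=\lfloor m\rfloor$ and $\psi=-\Delta n\in\Z^B$. Since $n$ vanishes on $\partial B$, it is determined by $\psi$. We claim that
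\begin{equation}\label{eq:count}
\sup_{[n(x),\,n(x)+1]}|f_x|\ge|\psi(x)-F|-2d\qquad\text{for all }x\in B .
\end{equation}
If $m(x)>0$, the barrier inequality at $x$ is an equality, as otherwise $m(x)$ could be lowered. Then \eqref{eq:count} follows from $|\Delta m-\Delta n|\le2d$. If $m(x)=0$, then $\psi(x)\le0$ and $-f_x(0)\ge\Delta m(x)+F\ge F-\psi(x)$, which gives \eqref{eq:count} again.

By \eqref{eq:count} and (A3), each fixed value of $\psi$ has probability at most $\prod_{x\in B}Ce^{-\theta|\psi(x)-F|}$. Hence, for a large constant $A$ that does not depend on $F$ or $L$,
\[
\PP\Big[\sum_{x\in B}|\psi(x)-F|\ge A|B|\Big]\le e^{-\theta A|B|/2}\Big(C\sum_{k\in\Z}e^{-\theta|k-F|/2}\Big)^{|B|}\le\frac12 .
\]

Let $G$ be the inverse of $-\Delta$ on $B$ with zero boundary values, and let $\tau=G1$. Comparison with paraboloids gives $\tau\le CL^2$ on $B$ and $\tau\ge cL^2$ on $B_{\lfloor L/2\rfloor}$. Outside the event above,
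\[
n=G\psi\ge F\tau-G|\psi-F|,\qquad\sum_{x\in B}G|\psi-F|(x)=\sum_{x\in B}\tau(x)|\psi(x)-F|\le CAL^2|B| .
\]
By Markov's inequality, if $F$ is a large enough constant, then $n\ge L^2$ on at least half of $B_{\lfloor L/2\rfloor}$. Since $m^F\ge n$ and $m^F$ is stationary, we get $\PP[m^F(0)\ge L^2]\ge\frac14$ for all $L$. So the interface is not pinned at $F$.
\end{proof}

\section{Regularity of Gaussian and Poisson media}\label{app:examples}

For the media (G) and (P), the paths are smooth and (A1), (A2) are immediate. Assumption (A3) follows from Fernique's theorem for (G), and from the exponential moments of the Poisson distribution for (P). We now check Definition \ref{def:regular}.

\begin{prop}
The medium (G) is regular of index $a=1+2k$, where $2k$ is the order of vanishing of its spectral density at $0$. The medium (P) is regular of index $1$.
\end{prop}

\begin{proof}[Proof for (G)]
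Write $\Gamma(s)=\int e^{i\xi s}S(\xi)\,d\xi$. As $\Gamma$ is nonzero with compact support, $S$ is real analytic, nonnegative and not identically zero. So $k$ is finite, and $k=0$ exactly when $\int\Gamma>0$. There is $\xi_0\in(0,1]$ with $S(\xi)\ge c|\xi|^{2k}$ for $|\xi|\le\xi_0$.

Let $I=[\xi_0/(2H),\,\xi_0/H]$ and
\[
g(s)=\frac{2\epsilon}{|I|}\int_I\cos(\xi s)\,d\xi .
\]
For $s\in[0,H]$ we have $g(s)\ge2\epsilon\cos1\ge\epsilon$. Thus \eqref{eq:regular} holds with $\lambda=1$ and $\tilde f=f+g$. The Cameron--Martin norm of $g$ satisfies
\[
\|g\|^2=\frac{2\epsilon^2}{|I|^2}\int_I\frac{d\xi}{S(\xi)}\le C\epsilon^2H^{1+2k}.
\]
The laws of $f$ and $f+g$ have affinity $\exp(-\|g\|^2/8)$, and restricting to $[0,H]$ can only increase it.
\end{proof}

\begin{proof}[Proof for (P)]
We first show that $F_c>0$. Choose $b>0$ with $\PP[f(0)\le-b]>0$, and call $x$ an \emph{anchor} if $f_x(0)\le-b$. Let $\ell=\lceil\log^2L\rceil$. With probability tending to one as $L\to\infty$, every site of $B_L$ has an anchor within $\ell^\infty$ distance $\ell$. Assume this, and let $F=1/L$.

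Let $v$ vanish at the anchors and outside $B_L$, and solve $\Delta v=-F$ at the remaining sites. Then $v/F$ is the expected time for the random walk with generator $\Delta$ to hit an anchor or leave $B_L$. By the local central limit theorem, from any starting point this happens within time $\ell^2$ with probability at least $c\ell^{-d}$. So $0\le v\le C\ell^{d+2}/L$. For large $L$ we get $v\le1$, and $\Delta v+F\le b$ at the anchors. As $f\le0$, it follows that $v$ is an $F$-barrier on $B_L$. Proposition \ref{prop:criterion} then gives $F_c\ge1/L-C_0/L^2>0$.

Now take $\lambda=1+\epsilon/F_c$ and $\tilde f(s)=f(\lambda s)/\lambda$. Then \eqref{eq:regular} holds with equality, and $\lambda\le1+1/F_c$. The function $\tilde f$ is built from the triples $(p_i,\sigma_i,w_i)/\lambda$, which form a Poisson process of intensity $\lambda^3\rho(\lambda\sigma,\lambda w)\,dp\,d\sigma\,dw$. For both $f$ and $\tilde f$, only obstacles centered in $[-1,H+1]$ affect the values on $[0,H]$. Restricted to those centers, the two Poisson processes have affinity
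\[
\exp\Big(-\frac{H+2}{2}\iint\Big(\lambda^{3/2}\sqrt{\rho(\lambda\sigma,\lambda w)}-\sqrt{\rho(\sigma,w)}\Big)^2d\sigma\,dw\Big).
\]
Since $\sqrt\rho$ is $C^1$ with compact support, the integral is at most $C(\lambda-1)^2\le C\epsilon^2$. So the affinity is at least $1-C\epsilon^2H$.
\end{proof}

\end{document}
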